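\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[Brunnian braids and kernels of braid representations]{Brunnian braids give a short proof of Ito's theorem on kernels of braid group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito proved that a closed braid representing the unknot can be turned into a hyperbolic knot of arbitrarily large genus by inserting an element of any given non-central normal subgroup of the braid group. We give a short proof. A single substitution of words makes the braid large in the Dehornoy ordering, and if the inserted element is Brunnian, then a large braid is automatically pseudo-Anosov.
\end{abstract}
\maketitle

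\section{Introduction}

Which quantum invariants distinguish the unknot from all other knots? This question is tied to the braid group $B_n$ by the way the invariants are built. A finite dimensional module $V$ over a quantum group $U_q(\mathfrak g)$ determines representations $\rho_V\colon B_n\to \mathrm{GL}(V^{\otimes n})$, and the invariant $Q^V$ of the closure of a braid $\alpha$ is a normalized trace of $\rho_V(\alpha)$. The trace does not change when $\alpha$ is multiplied by an element of the kernel, and one expects that the knot does change. Bigelow formulated this expectation as a conjecture on normal subgroups \cite[Conjecture 3.2]{big}, and Ito established a version of it with a stronger conclusion \cite[Theorem 1]{ito}.

The purpose of this note is to give a simpler proof of Ito's theorem. In \cite{ito} it is stated for braids $\alpha$ that close to the unknot. We allow any knot.

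\begin{theorem}
\label{theorem:main}
Let $H$ be a non-central normal subgroup of $B_n$, let $\alpha\in B_n$ be a braid whose closure is a knot, and let $N>0$. Then for some $\beta\in H$ the closure of $\alpha\beta$ is a hyperbolic knot of genus at least $N$ and of braid index $n$.
\end{theorem}

The main application is the following.

\begin{corollary}[{\cite[Corollary 1]{ito}}]
If $\rho_V$ is unfaithful on some braid group, then every knot $K$ has the same invariant $Q^V$ as infinitely many hyperbolic knots.
\end{corollary}

Indeed, once enough strands are added, the kernel is non-central and $K$ is the closure of some $\alpha$. The braids $\beta$ constructed below have exponent sum zero, so they do not affect the normalization of the trace.

Since $B_1$ and $B_2$ are abelian, we assume $n\geq 3$ throughout. We write $\sigma_1,\ldots,\sigma_{n-1}$ for the standard generators, $P_n$ for the pure braid group, and $\Delta^2=(\sigma_1\cdots\sigma_{n-1})^n$ for the full twist, which generates the center. The Dehornoy ordering is denoted by $<_D$.

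As in \cite{ito}, we pass from braids to knots by three earlier criteria. Each is a statement about one braid and involves no subgroup.

\begin{theorem}
\label{theorem:known}
Suppose that the closure of $x\in B_n$ is a knot $K$.
\begin{enumerate}
\item \cite[Corollary 1.3]{i2} If $x>_D\Delta^{2M}$ for an integer $M>0$, then $K$ has genus at least $M$.
\item \cite{mn}, \cite[Theorem 2.8]{i1} There is an integer $r(n)$, depending only on $n$, such that $K$ has braid index $n$ whenever $x>_D\Delta^{2r(n)}$.
\item \cite[Theorem 1.3]{i1} If $x$ is pseudo-Anosov and $x>_D\Delta^4$, then $K$ is hyperbolic.
\end{enumerate}
\end{theorem}

(One may take $r(n)=n$ by \cite[Corollary 1.2]{fh}, but we do not need this.) The problem solved in \cite{ito} is to find a braid in the coset $\alpha H$ to which these criteria apply. We prove from scratch that there is one.

\begin{theorem}
\label{theorem:coset}
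Let $H$ be a non-central normal subgroup of $B_n$. For every $\alpha\in B_n$ and every integer $M$, there is a pure braid $\beta\in H$ such that $\alpha\beta$ is pseudo-Anosov and $\alpha\beta>_D\Delta^{2M}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Apply Theorem \ref{theorem:coset} with $M\geq\max\{N,r(n),2\}$. Since $\beta$ is pure, the closure of $\alpha\beta$ is a knot, and all three parts of Theorem \ref{theorem:known} apply to it.
\end{proof}

It remains to prove Theorem \ref{theorem:coset}. Ito obtains large elements of $H$ from the alternating decomposition of positive braids, the theorem that this decomposition computes $<_D$, a curve diagram estimate, and an induction on $n$. He then makes them pseudo-Anosov by theorems of Long and Papadopoulos. Random walks offer another route to the second step \cite{i3}, but they take the first step as a hypothesis.

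We use none of these tools. The first step becomes the substitution in Lemma \ref{lemma:subst}. The second step needs no further construction, because Lemma \ref{lemma:pA} shows that the braid produced by the substitution is already pseudo-Anosov.

A word in the $\sigma_i^{\pm1}$ is \emph{$\sigma_1$-positive} if it contains $\sigma_1$ but not $\sigma_1^{-1}$. The relation $<_D$ is a left-invariant total ordering of $B_n$, so the sets $\{x : x>_D1\}$ and $\{x : x\leq_D 1\}$ are closed under products. We need three of its basic properties \cite{ddrw}.
\begin{enumerate}
\item[(a)] A braid represented by a $\sigma_1$-positive word is $>_D1$.
\item[(b)] If $x\notin\langle\sigma_2,\ldots,\sigma_{n-1}\rangle$, then $x$ or $x^{-1}$ is represented by a $\sigma_1$-positive word.
\item[(c)] Every conjugate of $\sigma_i^{-1}$ is $<_D1$.
\end{enumerate}
Property (c) is the subword property, for which \cite{wi} gives a short proof. Beyond these, we use only the Nielsen--Thurston classification and elementary facts on braids and Dehn twists \cite{fm}.

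\begin{definition}
A braid is \emph{negative} if it is a product, possibly empty, of the $\sigma_i^{-1}$. A \emph{proper sub-braid} of a pure braid is the braid that remains when one or more strands are erased. A pure braid is \emph{Brunnian} if all its proper sub-braids are trivial.
\end{definition}

Erasing a fixed set of strands is a homomorphism on $P_n$. Moreover, erasing strands from the diagram of $gzg^{-1}$ shows the following.
\begin{enumerate}
\item[$(*)$] For $z\in P_n$ and $g\in B_n$, each proper sub-braid of $gzg^{-1}$ is conjugate, in the braid group on the remaining strands, to a proper sub-braid of $z$.
\end{enumerate}
In particular, the Brunnian braids form a normal subgroup of $B_n$.

Our first lemma is a known case of Long's result that non-central normal subgroups intersect non-trivially \cite[Lemma 2.1]{lo}. We prove it directly, by the classical device of iterated commutators.

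\begin{lemma}
\label{lemma:brunnian}
Every non-central normal subgroup $H$ of $B_n$ contains a non-trivial Brunnian braid.
\end{lemma}

\begin{proof}
Let $F_j$ be the normal subgroup of $P_n$ consisting of the braids that become trivial when the $j$-th strand is erased. The Brunnian subgroup is $F_1\cap\cdots\cap F_n$.

A braid that commutes with all of $F_j$ is central. As the $F_j$ are conjugate in $B_n$, it suffices to check this for $j=1$. The half twists
\[ \tau_k=(\sigma_1\cdots\sigma_{k-1})\,\sigma_k\,(\sigma_1\cdots\sigma_{k-1})^{-1}\qquad(1\leq k<n) \]
generate $B_n$, and their squares lie in $F_1$. A braid that commutes with the Dehn twist $\tau_k^2$ preserves its curve \cite[Section 3.3]{fm}, and so commutes with the half twist $\tau_k$ inside that curve. This proves the claim.

Thus, given a non-central $h\in H$ and any $j$, there is $f\in F_j$ with $[h,f]\neq1$. This commutator lies in $H\cap P_n$, and it is again non-central because its exponent sum is zero. One such step gives a non-central $h_0\in H\cap P_n$. Further steps give non-central elements $h_j=[h_{j-1},f_j]$ with $f_j\in F_j$, for $j=1,\ldots,n$. Since each $F_i$ is normal in $P_n$, we have $h_j\in H\cap F_1\cap\cdots\cap F_j$. So $h_n$ is the required braid.
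\end{proof}

The next lemma replaces the alternating decomposition. Related manipulations of $\sigma_1$-positive words appear in Clay's description of the convex subgroups of $B_n$ \cite[Lemma 5.8]{cl}, and in the study of $<_D$ on normal subgroups in \cite{cl2,cr}.

\begin{lemma}
\label{lemma:subst}
Let $L$ be a normal subgroup of $B_n$ that is not contained in $\langle\sigma_2,\ldots,\sigma_{n-1}\rangle$. Then for every $\gamma\in B_n$ there is $\beta\in L$ with $\gamma\beta>_D1$.
\end{lemma}

\begin{proof}
By (b), some $\sigma_1$-positive word represents an element of $L$. Permuting it cyclically, we get $\sigma_1w\in L$, where the word $w$ does not contain $\sigma_1^{-1}$. Hence $\sigma_1^{-1}=w$ in $B_n/L$. Take any word for $\gamma$, replace each letter $\sigma_1^{-1}$ by $w$, and append $\sigma_1w$. The result is a $\sigma_1$-positive word representing an element of $\gamma L$, and (a) applies.
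\end{proof}

The last lemma replaces the construction of pseudo-Anosov elements. The idea of studying a reducible map by forgetting punctures goes back to Whittlesey's theorem that non-trivial Brunnian mapping classes of a punctured sphere are pseudo-Anosov \cite{wh}. The case $\gamma=1$ below is the analogue of that theorem for braids. The ordering lets us carry the idea over to cosets.

\begin{lemma}
\label{lemma:pA}
Let $\gamma$ be a negative braid and $\beta$ a Brunnian braid. If $\gamma\beta>_D1$, then $\gamma\beta$ is pseudo-Anosov.
\end{lemma}

\begin{proof}
Otherwise $\gamma\beta$ is periodic or reducible. In either case some power $z=(\gamma\beta)^k$ with $k\geq1$ is pure and preserves, up to isotopy, a simple closed curve that surrounds $m$ punctures, where $2\leq m\leq n-1$. (In the periodic case, take $z$ central.) By normality, $z$ is the product of the negative braid $\gamma^k$ and a Brunnian braid. So $\gamma^k$ is pure and has the same proper sub-braids as $z$. Therefore all proper sub-braids of $z$ are negative.

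Some conjugate $z'$ of $z$ preserves the round curve about the first $m$ punctures. Splitting $z'$ into its parts outside and inside this curve, and putting any twisting along the curve into the inner part, we can write
\[ z'=\widetilde u\,v. \]
Here $v\in P_m$ braids the first $m$ strands, and $\widetilde u$ is obtained from some $u\in P_{n-m+1}$ by replacing its first strand with $m$ parallel strands. Erasing the strands $2,\ldots,m$ from $z'$ leaves $u$, and erasing the strands $m+1,\ldots,n$ leaves $v$. So by $(*)$, both $u$ and $v$ are conjugates of negative braids.

The same is true of $\widetilde u$. Indeed, write $u=fqf^{-1}$ with $q$ negative, and note that $q$ is pure. Replacing the first strand of this diagram with $m$ parallel strands gives $\widetilde u=\widetilde f\,\widetilde q\,\widetilde f^{-1}$, where every crossing of $\widetilde q$ is still negative.

Thus $z'$, and with it $z$, is a product of conjugates of the $\sigma_i^{-1}$. By (c) we get $z\leq_D1$. But $z$ is a positive power of $\gamma\beta>_D1$, a contradiction.
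\end{proof}

The three lemmas now combine directly.

\begin{proof}[Proof of Theorem \ref{theorem:coset}]
Let $L$ be the group of Brunnian braids in $H$. It is normal in $B_n$, and it is non-trivial by Lemma \ref{lemma:brunnian}. It is not contained in $\langle\sigma_2,\ldots,\sigma_{n-1}\rangle$, because erasing the first strand is injective on that subgroup and trivial on $L$.

Since $\Delta^2>_D1$, we are free to increase $M$. Each $\Delta^{-2}\sigma_i$ is negative and $\Delta^2$ is central, so we may assume that $\gamma=\Delta^{-2M}\alpha$ is negative. Lemma \ref{lemma:subst} gives $\beta\in L$ with $\gamma\beta>_D1$, and $\gamma\beta$ is pseudo-Anosov by Lemma \ref{lemma:pA}. Multiplication by $\Delta^{2M}$ preserves both the ordering and the Nielsen--Thurston type. Hence $\alpha\beta=\Delta^{2M}\gamma\beta$ is pseudo-Anosov and $\alpha\beta>_D\Delta^{2M}$.
\end{proof}

\end{document}
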